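\documentclass[12pt]{iopart}
\begin{document}

\title[Improved bounds on a three-family 3-4-1 model]{Improved bounds on the neutral gauge bosons of a three-family $SU(3)_c\otimes SU(4)_L\otimes U(1)_X$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconsider the three-family 3-4-1 model without exotic electric charges for which Villada and S\'anchez obtained $M_{Z_2}>0.80$ TeV and, with the Fritzsch ansatz, $M_{Z_3}>6.65$ TeV. We replace that ansatz by the whole class of Hermitian or symmetric four-zero quark mass matrices, with arbitrary phases. We show analytically that the measured masses and mixing angles then force large flavour changing couplings. If the family that transforms differently is predominantly the heaviest one, these couplings also carry an irremovable CP violating phase. Requiring only that the new contributions to $K$ and $D$ mixing do not exceed the measured values, we find $M_{Z_3}>31$ TeV, $M_{Z_2}>52$ TeV and a $Z-Z'$ mixing angle below $10^{-6}$ for the vacuum studied by those authors. For arbitrary ratios of the vacuum expectation values the mass limits are 26 TeV and 52 TeV. With no assumption on the quark mass matrices, and for any masses of the exotic fermions and scalars, meson mixing and LHC dilepton data give $M_{Z_3}>5.1$ TeV and $M_{Z_2}>8.6$ TeV in the original vacuum.
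\end{abstract}

\maketitle

\section{Introduction}

The standard model (SM) does not explain why there are three families. In its 3-3-1 \cite{331} and 3-4-1 \cite{341,systematic} extensions anomalies can cancel between families, which ties their number to the number of colours. One quark family must then transform differently from the others, and new neutral gauge bosons transmit flavour changing neutral currents (FCNC) at tree level.

We are concerned with Model F of \cite{systematic}, which has two such bosons, $Z_2$ and $Z_3$. Villada and S\'anchez \cite{VS} studied it with equal large vacuum expectation values (VEV), $V=V'$, and equal small ones, $v=v'$. From $Z$-pole and atomic parity violation data they obtained $M_{Z_2}>0.802$ TeV and $-0.00034\le\theta\le0.00294$ for the $Z-Z'$ mixing angle. From meson mixing they obtained $M_{Z_3}>6.65$ TeV. For this last bound they singled out the third family and took real quark rotations with entries $\sqrt{m_i/m_j}$, as suggested by the Fritzsch matrices \cite{fritzsch}.

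The other family assignments are more strongly constrained \cite{NS}, and CP violation has been studied with the quark rotations left free \cite{JS}. Recently Suarez, Giraldo and Rojas \cite{SGR} derived LHC limits on a single 3-4-1 boson. They treated its composition as a free parameter and assumed that it decays only to SM fermions. In 3-3-1 models, meson mixing has been analysed with the Fritzsch ansatz \cite{ansatz}, with other particular textures \cite{textures} and with free rotations \cite{PSS}. The resulting limits vary by orders of magnitude with the rotations chosen \cite{align}.

Here we derive a bound for an entire class of mass matrices, the four-zero textures. This class contains the Fritzsch matrices and, unlike them, can fit the data \cite{FX}. It is known that such fits need a large rotation between the second and third families \cite{FX}, and that they relate the Cabibbo angle to $\sqrt{m_d/m_s}$ and $\sqrt{m_u/m_c}$ through a triangle in the complex plane \cite{triangle}. We turn both observations into inequalities valid for every member of the class and show that together they bound the CP violating part of $K$ mixing from below. To our knowledge this has not been done before. We also remove the conditions $V=V'$ and $v=v'$, and give weaker limits that need no texture.

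Section \ref{s2} contains the gauge boson spectrum and section \ref{s3} the currents. The bounds are derived in section \ref{s4} and collected in section \ref{s5}.

\section{The model and its mass spectrum}
\label{s2}

The left-handed fermions are
\begin{eqnarray*}
Q_{iL}=(d_i,u_i,U_i,D_i)\sim[3,4^*,1/6],\quad i=1,2,\\
Q_{3L}=(u_3,d_3,D_3,U_3)\sim[3,4,1/6],\\
L_{\alpha L}=(\nu_\alpha,e_\alpha,E_\alpha,N_\alpha)\sim[1,4,-1/2],\quad\alpha=1,2,3,
\end{eqnarray*}
with one conjugate $SU(4)_L$ singlet for each charged fermion. Four scalar $4^*$-plets $\phi_1,\dots,\phi_4$, with $X=\frac12,-\frac12,-\frac12,\frac12$, have VEV $v,v',V,V'$ in their first, second, third and fourth components respectively. A discrete symmetry prevents mixing of ordinary and exotic fermions \cite{VS}. We keep the hierarchy $V,V'\gg v,v'$ and work at tree level to leading order in it. The ratios $V/V'$ and $v/v'$ are arbitrary.

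In the representation 4 define
\[
A={\textstyle\frac12}Dg(1,1,-1,-1),\qquad T_H={\textstyle\frac12}Dg(0,0,-1,1),
\]
so that the hypercharge is $Y=T_H+X$. With $T_W=\tan\theta_W$ and $T_W^2=0.30$, the extra diagonal fields couple through
\begin{equation}\label{lnc}
-\mathcal L=\frac{g}{\sqrt2}\,\bar f\gamma^\mu\left[kZ'_\mu(T_H-T_W^2Y)+Z''_\mu A\right]f,
\end{equation}
where $k=[2/(1-T_W^2)]^{1/2}=1.69$. The VEV of $\phi_3$ and $\phi_4$ carry $(T_H,A,Y)=(\pm\frac12,\frac12,0)$. In the basis $(Z',Z'')$ they give
\begin{equation}\label{mass}
\mathcal M^2=\frac{g^2(V^2+V'^2)}{4}\left(\begin{array}{cc}k^2&k\Delta\\ k\Delta&1\end{array}\right),\qquad
\Delta=\frac{V^2-V'^2}{V^2+V'^2}.
\end{equation}
General mass matrices of this kind are treated in \cite{long}. We call the heavier eigenstate $Z_2$ and the lighter one $Z_3$, in agreement with \cite{VS} at $\Delta=0$. Define
\begin{equation}
\frac{2}{V_*^2}=\frac1{V^2}+\frac1{V'^2},\qquad M_*=\frac{gV_*}{\sqrt2}.
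\end{equation}
Then $(\mathcal M^{-2})_{22}=M_*^{-2}$, ${\rm Tr}\,\mathcal M^{-2}=(1+k^{-2})M_*^{-2}$ and $(\mathcal M^2)_{11}\ge k^2M_*^2$. The largest eigenvalue of a positive matrix lies between any diagonal entry and the trace, so
\begin{equation}\label{chain}
0.86\,M_*\le M_{Z_3}\le M_*,\qquad M_{Z_2}\ge1.69\,M_*.
\end{equation}
For $V=V'$ one has $M_{Z_3}=M_*$. In all cases $M_{Z_2}\ge1.69\,M_{Z_3}$, so the two masses cannot be constrained independently.

The small VEV mix $Z$ with $(Z',Z'')$ through the entries
\[
\mathbf m=\frac{M_Z^2\cos\theta_W}{\sqrt2}\left(kT_W^2,\ \frac{v^2-v'^2}{v^2+v'^2}\right).
\]
The angle between $Z$ and the light eigenstate is $|\theta|=|\mathcal M^{-2}\mathbf m|$. Hence
\begin{equation}\label{theta}
|\theta|\le0.70\,\frac{M_Z^2}{M_{Z_3}^2}\ \ \mbox{always},\qquad
|\theta|\le0.32\,\frac{M_Z^2}{M_{Z_2}^2}\ \ \mbox{if }V=V',\ v=v'.
\end{equation}

The remaining heavy vectors are two $SU(2)_L$ doublets, with squared masses $g^2V^2/2$ and $g^2V'^2/2$, and a charged singlet with $g^2(V^2+V'^2)/2$. By (\ref{chain}) the doublets are heavier than $M_{Z_3}/\sqrt2$ and the singlet is heavier than $Z_3$.

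\section{Currents}
\label{s3}

\subsection{Couplings and width of $Z_3$}

The light eigenvector of (\ref{mass}) is proportional to $(-\xi/k,1)$, where $\xi\in(-1,1)$ solves $\Delta=\xi(k^2-1)/(k^2-\xi^2)$. Thus $\xi$ has the sign of $V-V'$, and $Z_3$ couples to $g_3\mathcal Q$ with
\begin{equation}\label{charge}
\mathcal Q=A-\xi(T_H-T_W^2Y),\qquad g_3^2=\frac{g^2}{2+0.7\xi^2}.
\end{equation}

Write the width as $\Gamma=g_3^2SM_{Z_3}/(24\pi)$. A massless Weyl fermion adds $\mathcal Q^2$ to $S$, and a massless complex scalar adds $\mathcal Q^2/2$. Masses can only lower these sums. On a 4-plet or a $4^*$-plet,
\[
{\rm Tr}\,\mathcal Q^2=1+\xi^2\left[(1-T_W^2)^2/2+4T_W^4X^2\right].
\]
The contributions to $S$ are as follows.
\begin{itemize}
\item The fermions form twelve such multiplets plus singlets, with $\sum X^2=20$ in total. They give at most $12+4.74\xi^2$.
\item The fields $\phi_1$ and $\phi_2$ give at most $1+0.335\xi^2$. By Goldstone boson equivalence this includes the $W^+W^-$ and $Zh$ modes.
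\item The physical fields in $\phi_3$ and $\phi_4$ are two real radial modes, which cannot be pair produced, and one charged singlet. The latter combines the charges $\pm\frac12+0.2\xi$ with weights $(1\mp\Delta)/2$, so it has $\mathcal Q=0.2\xi-\Delta/2$. Since $0.65\le\Delta/\xi\le1$, it gives at most $0.045\xi^2$.
\end{itemize}
Decays to two heavy vectors are closed. An unsuppressed vector--scalar mode needs a scalar from $\phi_3$ or $\phi_4$. The doublets in these multiplets are eaten, and the singlet vectors are too heavy. Therefore, for any Yukawa couplings and scalar masses,
\begin{equation}\label{width}
S\le13+5.12\,\xi^2,\qquad\Gamma/M_{Z_3}<0.04.
\end{equation}

\subsection{Flavour changing neutral currents}

Let $\mathbf n$ be the unit vector in family space that points along $Q_{3L}$. For any vector $\mathbf x$ we denote its components along the left-handed mass eigenstates by $(x_u,x_c,x_t)$ or $(x_d,x_s,x_b)$. We fix the quark phases by the standard parametrization of the CKM matrix \cite{pdg}. The two sets of components are then related by
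\begin{eqnarray}
x_1'\equiv c_{12}x_d+s_{12}x_s=c_{13}x_u-s_{13}e^{-i\delta}y,\nonumber\\
x_2'\equiv c_{12}x_s-s_{12}x_d=c_{23}x_c-s_{23}x_t,\label{ckm}\\
x_b=s_{13}e^{i\delta}x_u+c_{13}y,\qquad y\equiv s_{23}x_c+c_{23}x_t.\nonumber
\end{eqnarray}
We leave $\delta$ arbitrary and allow
\begin{equation}\label{box1}
0.223\le s_{12}\le0.227,\quad0.0034\le s_{13}\le0.0043,\quad s_{23}\le0.0435.
\end{equation}
These ranges cover about two standard deviations around the tree-level determinations \cite{pdg}.

On the quark doublets $A=-\frac12+\mathbf n\mathbf n^\dagger$, while $T_H-T_W^2Y$ is universal. The combined exchange of $Z_2$ and $Z_3$ therefore involves only $(\mathcal M^{-2})_{22}$:
\begin{equation}\label{heff}
\mathcal H_{\rm eff}=\frac{(n_in_j^*)^2}{2V_*^2}(\bar q_i\gamma_\mu P_Lq_j)^2,\qquad
M_{12}=\frac{(n_in_j^*)^2}{6V_*^2}\,\eta f^2\hat Bm.
\end{equation}
For $V=V'$ this is the Hamiltonian of \cite{VS}. The contributions to the observables are $2|M_{12}|$ for a mass difference, and $0.689\,|{\rm Im}M_{12}|/\Delta m_K$ for $|\varepsilon_K|$.

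\begin{table}
\caption{\label{t1}Inputs for meson mixing \cite{pdg,flag}. The hadronic parameters are rounded down and $\Delta m_D$ is rounded up. The QCD factors of \cite{VS} are reduced by about 15\% to allow for running from 50 TeV.}
\begin{indented}
\item[]\begin{tabular}{lcccc}
\br
&$\Delta m$ [GeV]&$m$ [GeV]&$f\sqrt{\hat B}$ [GeV]&$\eta$\\
\mr
$K$&$3.484\times10^{-15}$&0.4976&0.131&0.48\\
$D$&$8.0\times10^{-15}$&1.865&0.210&0.48\\
$B_d$&$3.34\times10^{-13}$&5.280&0.200&0.46\\
$B_s$&$1.17\times10^{-11}$&5.367&0.245&0.46\\
\br
\end{tabular}
\end{indented}
\end{table}

We adopt the criterion of \cite{VS}: the gauge boson contribution alone must not exceed the measured value. In particular, we do not allow for cancellations against scalar exchange. Table \ref{t1} and $|\varepsilon_K|=2.228\times10^{-3}$ give, with $\hat V=V_*/{\rm TeV}$,
\begin{eqnarray}
|n_dn_s|\le1.60\times10^{-3}\,\hat V,\qquad|n_un_c|\le0.78\times10^{-3}\,\hat V,\label{KD}\\
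|n_dn_b|\le3.3\times10^{-3}\,\hat V,\qquad|n_sn_b|\le15.5\times10^{-3}\,\hat V,\label{BB}\\
J\equiv|{\rm Im}(n_dn_s^*)^2|\le1.65\times10^{-8}\,\hat V^2.\label{eps}
\end{eqnarray}

We shall also use the complementarity of $K$ and $D$ mixing pointed out in \cite{blum}. The Bloch vector $\frac12\psi^\dagger\vec\sigma\psi$ of the spinor $\psi=(n_d,n_s)$ has length $(1-|n_b|^2)/2$. Its distances from two axes at an angle $2\theta_{12}$ are $|n_dn_s|$ and $|n_1'n_2'|$. The sine is increasing and subadditive on $[0,\pi/2]$, so the two distances add up to at least $s_{12}c_{12}(1-|n_b|^2)$. Equation (\ref{ckm}) gives $|n_1'n_2'|\le|n_un_c|+s_{13}|y|+s_{23}|n_t|$, with $|y|\le|n_t|+s_{23}$. Hence
\begin{equation}\label{bloch}
|n_dn_s|+|n_un_c|\ge0.217\,(1-|n_b|^2)-0.048\,|n_t|-0.0002.
\end{equation}

\section{Constraints on the parameters of the model}
\label{s4}

To relate $V_*$ to masses we take $g=0.62$, its running value near 30 TeV. This is more conservative than the $Z$-pole value.

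\subsection{Bounds for arbitrary quark mass matrices}
\label{s41}

Suppose that $M_{Z_3}\le5.1$ TeV. Quark mixing could in principle suppress the couplings of $Z_3$ to valence quarks, so we first exclude this possibility.

By (\ref{chain}), $\hat V<13.6$. Equations (\ref{KD}) and (\ref{bloch}) then imply $|n_b|^2>0.6$. Equation (\ref{BB}) gives $|n_dn_b|<0.045$ and $|n_sn_b|<0.211$, so $|n_b|^2(1-|n_b|^2)<0.0466$ and hence $|n_b|^2>0.95$. It follows that $|n_d|<0.0462$ and $|n_s|<0.217$. Finally, $|n_u|\le|n_d|+s_{12}|n_s|+s_{13}<0.1$.

In the narrow width approximation, neglecting heavier partons, the dilepton rate is $c_u\mathcal L_u+c_d\mathcal L_d$ \cite{cucd}. Here $\mathcal L_q$ are positive parton luminosities and
\[
c_q=g_3^2\left[\mathcal Q(q_L)^2+\mathcal Q(q_R)^2\right]B(Z_3\to\ell^+\ell^-).
\]
Following \cite{cucd,cms3}, we neglect finite width effects when comparing models through these coefficients. A resonance whose $c_u$ and $c_d$ both exceed those of an excluded benchmark of the same mass is then excluded, whatever the luminosities.

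With $\tau=0.3\xi$, the charges are $(1-\tau)/2$ for $e_L$, $-\tau$ for $e_R$, and $-\frac12+|n_q|^2+\tau/6$ for $q_L$. Dropping the right-handed quarks and using (\ref{width}), we obtain
\begin{equation}\label{floor}
c_u,\,c_d\ \ge\ \frac{g^2}{2+0.7\xi^2}\left(0.49-\frac\tau6\right)^2\frac{(1-\tau)^2/4+\tau^2}{13+5.12\xi^2}.
\end{equation}
Here we use the $Z$-pole value $g^2=0.42$, as is done for the benchmarks.

For $V\le V'$ we have $-1<\xi\le0$, and
\[
(1-\tau)^2+4\tau^2\ge1+1.05\xi^2\ge(1+0.35\xi^2)(1+0.394\xi^2).
\]
The right side of (\ref{floor}) is therefore smallest at $\xi=0$, where it exceeds $9.6\times10^{-4}$. CMS excludes the $Z'_\psi$ boson, which has $c_u=c_d=7.9\times10^{-4}$, below 5.1 TeV at 95\% C.L. \cite{cms3}. Together with (\ref{chain}) this gives
\begin{equation}\label{lhc}
M_{Z_3}>5.1\ {\rm TeV},\qquad M_{Z_2}>8.6\ {\rm TeV}\qquad(V\le V').
\end{equation}

For $V>V'$, bounding each factor in (\ref{floor}) separately gives $c_u,c_d>3.3\times10^{-4}$. CMS excludes below 3.41 TeV an axial mediator with couplings $g_q=g_\ell=0.1$ and unit coupling to massless dark matter \cite{cms2}. That benchmark has $c_u=c_d<2\times10^{-4}$. Thus $M_{Z_3}>3.4$ TeV and $M_{Z_2}>5.7$ TeV for every $V/V'$.

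\subsection{Bounds for four-zero quark mass matrices}
\label{s42}

The ansatz of \cite{VS} sets $|n_d|=0.040$, $|n_s|=0.176$ and $|n_c|=0.061$. These values are incompatible with (\ref{ckm}), which would require $|n_c|>0.11$. We assume instead that, in a weak basis whose third member is $Q_{3L}$, both mass matrices have the form
\begin{equation}\label{texture}
M^{u},\,M^{d}=\left(\begin{array}{ccc}0&*&0\\ {*}&*&*\\0&*&*\end{array}\right),
\end{equation}
and that each is Hermitian or complex symmetric. No hierarchy among the entries and no restriction on their phases is imposed. The Fritzsch matrices are the special case with vanishing $(2,2)$ entries. As in \cite{VS} we use masses at the $Z$ scale, in the ranges \cite{pdg,flag}
\begin{eqnarray}
0.048\le m_d/m_s\le0.052,\qquad0.018\le m_s/m_b\le0.019,\nonumber\\
0.0018\le m_u/m_c\le0.0021,\qquad m_c/m_t\le0.004.\label{box2}
\end{eqnarray}

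\paragraph{Consequences of the zeros.}
Let $\mathbf e$ be the first vector of the weak basis, and consider either charge sector, with masses $m_1<m_2<m_3$. Put $p_i=|e_in_i|$. Use the spectral decomposition of a Hermitian matrix, or the Takagi decomposition of a symmetric one. Each of the conditions $\mathbf e^\dagger\mathbf n=0$, $M_{13}=0$ and $M_{11}=0$ then says that three complex numbers add up to zero. Their moduli are $p_i$, $m_ip_i$ and $m_i|e_i|^2$ respectively.

The first two conditions give $p_1\le p_2+p_3$ and $|m_3p_3-m_2p_2|\le m_1p_1$. Hence
\[
p_3=\mu p_2,\qquad\frac{m_2-m_1}{m_3+m_1}\le\mu\le\frac{m_2+m_1}{m_3-m_1}.
\]
Suppose $n_3\ne0$ and put $\rho=|n_2/n_3|$. Then $|e_3|=\mu\rho|e_2|$. The third condition shows that $e_2\neq0$ and that
\[
\left|\frac{m_1|e_1|^2}{m_2|e_2|^2}-1\right|\le\frac{m_3}{m_2}\,\mu^2\rho^2.
\]
Define $z=e_c/e_u$, $w=e_s/e_d$, $\rho_u=|n_c/n_t|$ and $\rho_d=|n_s/n_b|$. With (\ref{box2}) these relations become
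\begin{eqnarray}
|e_t|\le0.0041\rho_u|e_c|,\qquad\left|\frac{m_u}{m_c|z|^2}-1\right|\le0.0041\rho_u^2,\label{up}\\
0.0170\rho_d|e_s|\le|e_b|\le0.0201\rho_d|e_s|,\label{eb}\\
\left|\frac{m_d}{m_s|w|^2}-1\right|\le0.0211\rho_d^2.\label{down}
\end{eqnarray}
The orthogonality of $\mathbf e$ and $\mathbf n$ can now be written as
\begin{equation}\label{nd}
n_d=-w^*(1+\zeta)\,n_s,\qquad|\zeta|\le0.0201.
\end{equation}
So the phase that enters $\varepsilon_K$ is essentially $\varphi=\arg w$. We divide the parameter space into three regions.

\paragraph{Region I: $|n_t|\le0.15$.}
Equation (\ref{ckm}) gives $|n_b|<0.198$, so the right side of (\ref{bloch}) exceeds $0.201$. By (\ref{KD}), $\hat V>84$.

\paragraph{Estimates for $|n_t|>0.15$.}
Now $\rho_u<6.6$ and, by (\ref{ckm}), $|n_b|>0.1$. Equation (\ref{up}) gives $0.039\le|z|\le0.0506$. Apply (\ref{ckm}) to $\mathbf e$ and put $z'=e_2'/e_1'$. We find
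\begin{equation}\label{ybound}
|y|\le|z|\,(s_{23}+0.0041\rho_u)\,|e_u|,\qquad0.997\le|z'/z|\le1.002.
\end{equation}
Thus $|e_b|\le s_{13}+|y|\le0.0079$ and $0.0388\le|z'|\le0.0508$.

Let $\lambda=\tan\theta_{12}$, which lies between $0.2287$ and $0.2331$. The definition of $z'$ gives $w=(\lambda+z')/(1-\lambda z')$, so $|w|\ge0.1758$ and $|e_s|\ge0.173$. Equation (\ref{eb}) then implies $\rho_d<2.7$, and (\ref{down}) implies
\begin{equation}\label{wcrude}
0.2039\le|w|\le0.2480.
\end{equation}

The phase of $w$ follows from $|w-\lambda|=|z'|\,|1+\lambda w|$, which is equivalent to
\begin{equation}\label{phase}
4\sin^2\frac\varphi2=\frac{|z'|^2(1+\lambda|w|)^2-(|w|-\lambda)^2}{\lambda|w|(1+|z'|^2)}.
\end{equation}
Because $|w|$ differs from $\lambda$ by less than $|z'|$, the ratio $w$ cannot be real. Inserting the ranges above gives $0.117\le|\varphi|\le0.25$.

From (\ref{nd}) we have $n_dn_s^*=-w^*(1+\zeta)|n_s|^2$ and $|n_s|^{-2}\le1+\rho_d^{-2}+1.041|w|^2$. Therefore
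\begin{equation}\label{Jlow}
J\ge\frac{0.96\,|w|^2\sin(2|\varphi|-0.041)}{\left(1+\rho_d^{-2}+1.041|w|^2\right)^2}.
\end{equation}

\paragraph{Region II: $|n_t|>0.15$ and $\rho_d>0.5$.}
Equations (\ref{wcrude}) and (\ref{Jlow}), with $|\varphi|\ge0.117$, give $J>2.9\times10^{-4}$. By (\ref{eps}), $\hat V>130$.

\paragraph{Region III: $|n_t|>0.15$ and $\rho_d\le0.5$.}
Here the estimates can be sharpened. Equation (\ref{down}) gives $0.2185\le|w|\le0.2287$, so $|e_s|\le0.223$ and $|n_d|\le0.2333\,|n_s|$.

The angle $\arccos|n_b|$ between $\mathbf n$ and the $b$ direction is then at most $0.4744$. The angle between the $b$ and $t$ directions is at most $0.044$. The triangle inequality for these angles gives $\rho_u\le\tan0.5184<0.571$.

Equations (\ref{up}) and (\ref{ybound}) now give $0.0423\le|z|\le0.0459$, $0.0421\le|z'|\le0.0460$ and $|e_u|\ge0.9989$. From (\ref{phase}) we get
\begin{equation}\label{phi3}
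|\varphi|\ge0.180.
\end{equation}

It remains to bound $\rho_d$ from below. The measured $s_{13}$ is too large to be cancelled by the second term of $e_b$ in (\ref{ckm}):
\[
|e_b|\ge0.9989\left[0.0034-0.0459\,(0.0435+0.0041\times0.571)\right]>1.294\times10^{-3}.
\]
By (\ref{eb}),
\begin{equation}\label{rho3}
\rho_d\ge\frac{1.294\times10^{-3}}{0.0201\times0.223}>0.288.
\end{equation}
Substituting (\ref{phi3}) and (\ref{rho3}) in (\ref{Jlow}), we obtain
\[
J\ge\frac{0.96\times0.2185^2\times\sin0.319}{13.111^2}>8.35\times10^{-5}.
\]
By (\ref{eps}), $\hat V>71$.

\paragraph{Result.}
The three regions exhaust all possibilities. Every pair of matrices (\ref{texture}) compatible with (\ref{box1}) and (\ref{box2}) therefore requires $V_*>71$ TeV, that is, $M_*>31$ TeV. From (\ref{chain}),
\begin{eqnarray}
M_{Z_2}>52\ {\rm TeV},\qquad M_{Z_3}>26\ {\rm TeV}\qquad\mbox{for all VEV ratios},\nonumber\\
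M_{Z_3}>31\ {\rm TeV}\qquad\mbox{for }V=V'.\label{main}
\end{eqnarray}

These numbers take every input at its least favourable end, and they let the new bosons produce all of $\varepsilon_K$. If only a fraction $h$ of $\varepsilon_K$ is allowed, the limits in regions II and III grow by $h^{-1/2}$. The SM prediction $|\varepsilon_K|=2.16(18)\times10^{-3}$ \cite{brod} suggests $h\approx0.2$, but we have not used it.

\section{Summary and conclusions}
\label{s5}

\begin{table}
\caption{\label{t2}Lower limits on the masses, in TeV, and upper limits on $|\theta|$. The new limits on $|\theta|$ follow from (\ref{theta}). The value 6.65 assumes the Fritzsch ansatz.}
\begin{indented}
\item[]\begin{tabular}{llccc}
\br
VEV&&Ref.~\cite{VS}&Any mass matrices&Four-zero textures\\
\mr
$V=V'$, $v=v'$&$M_{Z_3}$&6.65&5.1&31\\
&$M_{Z_2}$&0.802&8.6&52\\
&$|\theta|$&$2.9\times10^{-3}$&$3.6\times10^{-5}$&$1\times10^{-6}$\\
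\mr
Any ratios&$M_{Z_3}$&--&3.4&26\\
&$M_{Z_2}$&--&5.7&52\\
&$|\theta|$&--&$5.1\times10^{-4}$&$9\times10^{-6}$\\
\br
\end{tabular}
\end{indented}
\end{table}

Table \ref{t2} collects our bounds. The main one is (\ref{main}). With the FCNC criterion of \cite{VS} and a larger class of mass matrices, it raises the limit on $M_{Z_3}$ by a factor 4.7 and the limit on $M_{Z_2}$ by a factor of more than 60. The size of the flavour changing coupling is forced by the excess of $|V_{ub}|$ over $|V_{cb}|\sqrt{m_u/m_c}$. Its phase is forced by the near equality of $|V_{us}|$ and $\sqrt{m_d/m_s}$. These steps involve only the mass matrices, so they also constrain the operator (\ref{heff}) in 3-3-1 models and in the other 3-4-1 models that single out the third family.

The limit of 31 TeV is not texture independent. The choice $|n_b|=1$ satisfies (\ref{KD})--(\ref{eps}) for any $V_*>0.25$ TeV, as is known to happen in 3-3-1 models \cite{align}. Without a texture one has the bounds of section \ref{s41}. Unlike those of \cite{SGR}, they use the composition of $Z_3$ fixed by the scalar sector and allow all exotic two-body decays. In the vacuum of \cite{VS} they still improve the limits on $M_{Z_2}$ and $|\theta|$ by factors of about 10 and 80.

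With mass matrices of Fritzsch type, the new neutral bosons of this model cannot be produced at the LHC. The discovery of $Z_3$ there would rule out all the textures (\ref{texture}), unless scalar exchange cancels its contribution to meson mixing.

\end{document}
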